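\documentclass{amsart}
\usepackage{amssymb}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Short proofs for a local/nonlocal $p$-eigenvalue system]
{A system of local/nonlocal $p$-Laplacians: short proofs for the first
eigenvalue and its limit as $p\to\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of the four theorems of Buccheri, da Silva
and de Miranda on an eigenvalue system driven by $-\Delta_p+(-\Delta)_p^r$ and
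$-\Delta_p+(-\Delta)_p^s$: existence of the first eigenvalue, its simplicity,
the geometric formula for its limit as $p\to\infty$, and the limiting system in
the viscosity sense. Constant sign, strict positivity and simplicity all follow
from one elementary inequality for the maximum and the minimum of two
functions. No logarithmic estimate, hidden convexity, Picone inequality or
regularity theory is used. The limiting system is derived directly from the
weak formulation, by a single argument for subsolutions and supersolutions.
\end{abstract}
\maketitle

\section{Introduction}

This note concerns the eigenvalue problem
\begin{equation}\label{sys}
\left\{
\begin{array}{rclcl}
-\Delta_p u+(-\Delta)_p^r u&=&\frac{2\alpha}{p}\lambda|u|^{\alpha-2}u|v|^{\beta}
 &\text{in}&\Omega,\\[2pt]
-\Delta_p v+(-\Delta)_p^s v&=&\frac{2\beta}{p}\lambda|u|^{\alpha}|v|^{\beta-2}v
 &\text{in}&\Omega,\\[2pt]
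u=v&=&0&\text{in}&\R^N\setminus\Omega,
\end{array}
\right.
\end{equation}
in a nonempty bounded open set $\Omega\subset\R^N$, under the assumptions
\begin{equation}\label{par}
r,s\in(0,1),\qquad \alpha,\beta\ge1,\qquad \alpha+\beta=p.
\end{equation}
Here $|u|^{\alpha-2}u$ is zero where $u=0$, and the operators are
$\Delta_pw=\operatorname{div}(|\nabla w|^{p-2}\nabla w)$ and
\[
(-\Delta)_p^tw(x)=2\,\mathrm{P.V.}\!\int_{\R^N}
\frac{|w(x)-w(y)|^{p-2}(w(x)-w(y))}{|x-y|^{N+tp}}\,dy .
\]
Buccheri, da Silva and de Miranda \cite{BSM} showed that \eqref{sys} has a
simple first eigenvalue and determined its behaviour as $p\to\infty$. Our
purpose is to prove all four of their theorems by simpler means.

\subsection{An overview of earlier work}

The limit $p\to\infty$ of the first eigenvalue was studied in \cite{JLM} for
the $p$-Laplacian and in \cite{LL} for the fractional $p$-Laplacian. The
corresponding systems were treated in \cite{BRS} and \cite{DR}, and a mixed
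operator with a nonsingular kernel in \cite{DFR}.

For fixed $p$, the usual route to simplicity has two independent stages. The
first is strict positivity. For continuous viscosity supersolutions it follows
at once by evaluating the nonlocal operator at a zero \cite{LL}. When continuity
is not available, the standard tool is the logarithmic lemma of \cite{DKP}; see
\cite{BF,BSM,BMV}. The second stage compares two positive eigenfunctions. It
uses either a Picone inequality \cite{DR,DFR} or hidden convexity, that is, the
competitor $((u^p+\tilde u^p)/2)^{1/p}$ \cite{BK,LL,FP,BSM,AGKR}.

On the other hand, the Gagliardo energy strictly decreases when two functions
that cross are replaced by their maximum and minimum. For $p=2$ this appears in
\cite{PSV}, and it is used there and in \cite{DO} to order minimizers of
double-well energies. Taking the maximum and minimum of two eigenfunctions is an
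idea of \^Otani and Teshima \cite{OT} for the local $p$-Laplacian, where the
argument is completed by regularity theory.

The main point of this note is that this known inequality, reproved in
Lemma~\ref{lattice}, replaces both stages. Applied to $u$ and $-u$, it gives
constant sign. Applied to $u$ and a small bump, it gives positivity. Applied to
$ku$ and $\tilde u$, it gives simplicity.

The asymptotic part rests on familiar ideas: the compactness scheme of
\cite{JLM}, weighted distance functions as in \cite{BSM}, the monotonicity
argument of \cite{LL}, and the limits of fractional operators in
\cite{CLM,BSM}. We shorten it in two ways. One pointwise bound replaces the
auxiliary optimization problem of \cite{BSM}. One lemma on signs replaces the
separate treatment of subsolutions and supersolutions, and viscosity solutions
for finite $p$ are never introduced.

\subsection{Statement of the main results}

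Functions in $W_0^{1,p}(\Omega)$ are extended by zero. For $t\in(0,1)$ set
\[
[w]_{t,p}^p=\iint_{\R^{2N}}\frac{|w(x)-w(y)|^p}{|x-y|^{N+tp}}\,dx\,dy,\qquad
E_t(w)=\|\nabla w\|_p^p+[w]_{t,p}^p,
\]
and $Q(w,z)=\int_\Omega|w|^\alpha|z|^\beta$. Define
\begin{equation}\label{min}
\lambda_p=\inf\left\{\frac{E_r(w)+E_s(z)}{2Q(w,z)}:\
w,z\in W_0^{1,p}(\Omega),\ wz\not\equiv0\right\}.
\end{equation}
The next four statements correspond to \cite[Theorems 1.1--1.4]{BSM}.

\begin{thm}[{\bf Existence}]\label{T1}
Assume \eqref{par}. The infimum $\lambda_p$ is positive and attained. Each
component of a minimizer is either positive a.e.\ or negative a.e.\ in $\Omega$.
The number $\lambda_p$ is the smallest eigenvalue of \eqref{sys}, and its
eigenpairs are exactly the minimizers.
\end{thm}

\begin{thm}[{\bf Simplicity}]\label{T2}
Assume \eqref{par}. Any two eigenpairs $(u,v)$ and $(\tilde u,\tilde v)$ for
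$\lambda_p$ satisfy $(\tilde u,\tilde v)=k(u,\pm v)$ for some $k\ne0$.
\end{thm}

As in \cite{BSM}, now let $(p_n,\alpha_n,\beta_n)$ satisfy \eqref{par} and
\begin{equation}\label{seq}
p_n\to\infty,\qquad \alpha_n/p_n\to\Gamma\in(0,1).
\end{equation}
Write $\lambda_n$ for the first eigenvalue and $(u_n,v_n)$ for the positive
eigenpair with $\int_\Omega u_n^{\alpha_n}v_n^{\beta_n}=1$. Let
$W_0^{1,\infty}(\Omega)$ be the space of Lipschitz functions on $\R^N$ that
vanish outside $\Omega$. For $w,z$ in this space with $wz\not\equiv0$, put
\[
\J_\infty(w,z)=
\frac{\max\{\|\nabla w\|_\infty,|w|_r,\|\nabla z\|_\infty,|z|_s\}}
{\||w|^\Gamma|z|^{1-\Gamma}\|_\infty},\qquad
|w|_t=\sup_{\substack{x,y\in\Omega\\x\ne y}}\frac{|w(x)-w(y)|}{|x-y|^t}.
\]

\begin{thm}[{\bf Limiting eigenvalue and minimizers}]\label{T3}
Assume \eqref{seq} and let
$R=\max_{x\in\Omega}\operatorname{dist}(x,\partial\Omega)$. Then
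\[
\lambda_\infty:=\lim_{n\to\infty}\lambda_n^{1/p_n}
=\max\left\{\frac1R,\frac1{R^{\Gamma r+(1-\Gamma)s}}\right\}=\min\J_\infty .
\]
A subsequence of $(u_n,v_n)$ converges uniformly to a minimizer
$(u_\infty,v_\infty)\in W_0^{1,\infty}(\Omega)^2$ of $\J_\infty$, and
$\|u_\infty^\Gamma v_\infty^{1-\Gamma}\|_\infty=1$.
\end{thm}

The last result involves $\Delta_\infty w=\langle D^2w\,\nabla w,\nabla w\rangle$
and $\LL_t=\LL_t^++\LL_t^-$, where
\[
\LL_t^+w(x)=\sup_{y\in\R^N\setminus\{x\}}\frac{w(x)-w(y)}{|x-y|^t},\qquad
\LL_t^-w(x)=\inf_{y\in\R^N\setminus\{x\}}\frac{w(x)-w(y)}{|x-y|^t}.
\]

\begin{thm}[{\bf Limiting system}]\label{T4}
Let $(u_\infty,v_\infty)$ be any uniform limit as in Theorem~\ref{T3}. Put
$f=\lambda_\infty u_\infty^\Gamma v_\infty^{1-\Gamma}$ and
$F_t=\max\{G_1^t,G_2^t\}$, where
\begin{align*}
G_1^t[w]&=\min\{\LL_tw,\ \LL_t^+w-f,\ \LL_t^+w-|\nabla w|\},\\
G_2^t[w]&=\min\{-\Delta_\infty w,\ |\nabla w|-f,\ |\nabla w|+\LL_t^-w,\
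|\nabla w|-\LL_t^+w\}.
\end{align*}
Then $u_\infty=v_\infty=0$ outside $\Omega$ and, in the viscosity sense,
\[
F_r[u_\infty]=0\quad\text{and}\quad F_s[v_\infty]=0\qquad\text{in }\Omega.
\]
\end{thm}

We have corrected some slips of notation in the arXiv version of \cite{BSM}. The
order $r$ and the exponent $\Gamma$ always go with $u$, while $s$ and $1-\Gamma$
go with $v$. In particular, both limiting equations contain the same $f$, as in
\cite{DR}. The definition of viscosity solution printed there also needs a
correction, which is explained in Remark~\ref{contact}.

\section{Notation, functional setting and background results}

\subsection{Functional setting}
Write $X=W_0^{1,p}(\Omega)$, $Dw(x,y)=w(x)-w(y)$ and
$d\mu_t=|x-y|^{-N-tp}dx\,dy$. If
$\|w(\cdot+\xi)-w\|_p\le K\min\{|\xi|,\rho\}$ for all $\xi\in\R^N$, then
\begin{equation}\label{frac}
[w]_{t,p}^p\le K^p\int_{\R^N}\frac{\min\{|\xi|,\rho\}^p}{|\xi|^{N+tp}}\,d\xi
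=\frac{|\mathbb S^{N-1}|}{p\,t(1-t)}\,(K\rho^{1-t})^p .
\end{equation}
For $w\in X$ we may take $\rho=1$ and $K=\|\nabla w\|_p+2\|w\|_p$. By
Poincar\'e's inequality, $E_t^{1/p}$ is therefore an equivalent norm on $X$. The
derivative of $E_t$ at $w$ in the direction $\eta$ is $p\,\E_t(w,\eta)$, where
\[
\E_t(w,\eta)=\int_\Omega|\nabla w|^{p-2}\nabla w\cdot\nabla\eta
+\iint|Dw|^{p-2}Dw\,D\eta\,d\mu_t .
\]

\subsection{Weak and viscosity solutions}

\begin{definition}[{\bf Weak solution}]
A pair $(u,v)\in X^2\setminus\{(0,0)\}$ is an eigenpair with eigenvalue
$\lambda$ if, for every $\eta\in X$,
\begin{equation}\label{weak}
\E_r(u,\eta)=\frac{2\alpha}p\lambda\int_\Omega|u|^{\alpha-2}u|v|^\beta\eta,
\qquad
\E_s(v,\eta)=\frac{2\beta}p\lambda\int_\Omega|u|^\alpha|v|^{\beta-2}v\,\eta .
\end{equation}
\end{definition}

\begin{definition}[{\bf Viscosity solution}]\label{visc}
A test function at $x_0\in\Omega$ is a bounded Lipschitz function $\phi$ on
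$\R^N$ that is $C^2$ near $x_0$. A function $w\in C(\R^N)$ solves $F_t[w]=0$ in
$\Omega$ if, for all such $x_0$ and $\phi$ with $\phi(x_0)=w(x_0)$,
\[
\phi\ge w\text{ in }\R^N\ \Longrightarrow\ F_t[\phi](x_0)\le0,\qquad
\phi\le w\text{ in }\R^N\ \Longrightarrow\ F_t[\phi](x_0)\ge0 .
\]
\end{definition}

This class contains the zero extensions of the test functions of \cite{BSM}. We
test each equation on its own, which includes the case, considered there, of two
functions touching $u_\infty$ and $v_\infty$ at the same point.

\subsection{Two preliminary results}
We use $\vee$ and $\wedge$ for maximum and minimum. Two functions $w,z$ are
\emph{ordered} if $w\le z$ a.e.\ or $w\ge z$ a.e.

\begin{lemma}\label{lattice}
For $w,z\in X$ the function
\[
\delta_{w,z}=|Dw|^p+|Dz|^p-|D(w\vee z)|^p-|D(w\wedge z)|^p
\]
is nonnegative, and
\begin{equation}\label{defect}
E_t(w)+E_t(z)-E_t(w\vee z)-E_t(w\wedge z)=\iint\delta_{w,z}\,d\mu_t .
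\end{equation}
If this integral is zero, then $w$ and $z$ are ordered.
\end{lemma}

\begin{proof}
At almost every point, the gradients of $w\vee z$ and $w\wedge z$ are those of
$w$ and $z$ in some order. This gives \eqref{defect}. Next,
$\delta_{w,z}(x,y)=0$ unless $w-z$ has strictly opposite signs at $x$ and $y$.
By symmetry, suppose that $a=w(x)-z(x)>0$ and $b=z(y)-w(y)>0$. With
$c=z(x)-z(y)$,
\[
\delta_{w,z}(x,y)=\big(|c+b+a|^p-|c+b|^p\big)-\big(|c+a|^p-|c|^p\big)>0,
\]
because $|\cdot|^p$ is strictly convex. So if the integral vanishes, the product
$\{w>z\}\times\{w<z\}$ is null, and hence so is one of its factors.
\end{proof}

The second result is a standard fact, valid on any measure space.

\begin{lemma}\label{norms}
Let $q_n\to\infty$, and let $g_n$ be measurable with $g_n\to g$ pointwise.
\begin{itemize}
\item[(a)] We have $\|g\|_\infty\le\liminf\|g_n\|_{q_n}$.
\item[(b)] If the convergence is uniform and $(g_n)$ is bounded in $L^q$ for
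some $q<\infty$, then $\|g_n\|_{q_n}\to\|g\|_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
If $c>\liminf\|g_n\|_{q_n}$, then $\int|g_n/c|^{q_n}\le1$ along a subsequence.
The integrand tends to infinity on $\{|g|>c\}$, so this set is null by Fatou's
lemma. This proves (a). For (b), use in addition
$\|g_n\|_{q_n}\le\|g_n\|_\infty^{1-q/q_n}\|g_n\|_q^{q/q_n}$.
\end{proof}

\subsection{Strong Maximum Principle}
By convexity of $E_t$, every nonnegative weak supersolution in $X$ satisfies the
hypothesis below.

\begin{prop}\label{smp}
Let $w\in X$, $w\ge0$, $w\not\equiv0$. Suppose that $E_t(z)\ge E_t(w)$ for all
$z\in X$ with $z\ge w$. Then $w>0$ a.e.\ in $\Omega$.
\end{prop}

\begin{proof}
Let $0\le\psi\in C_c^\infty(\Omega)$ and $\eps>0$. Since
$E_t(w\vee\eps\psi)\ge E_t(w)$, identity \eqref{defect} gives
\[
\iint\delta_{w,\eps\psi}\,d\mu_t\le\eps^pE_t(\psi).
\]
At each point $(x,y)$ with $w(x)>0=w(y)$ we have, as $\eps\to0$,
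\[
\delta_{w,\eps\psi}(x,y)=w(x)^p-|w(x)-\eps\psi(y)|^p+O(\eps^p)
=p\,\eps\,w(x)^{p-1}\psi(y)+o(\eps).
\]
Divide by $\eps$. As $p>1$ and $\delta_{w,\eps\psi}\ge0$, Fatou's lemma yields
\[
\iint_{\{w>0\}\times\{w=0\}}w(x)^{p-1}\psi(y)\,d\mu_t=0 .
\]
The set $\{w>0\}$ has positive measure, so every such $\psi$ vanishes a.e.\ on
$\{w=0\}$. Thus $\Omega\cap\{w=0\}$ is null.
\end{proof}

\section{Existence of weak solutions and simplicity of the eigenvalue}

By \eqref{min}, the functional
\[
\Phi(w,z)=E_r(w)+E_s(z)-2\lambda_pQ(w,z)
\]
is nonnegative on $X^2$. Its zeros other than $(0,0)$ are the minimizers.

\begin{proof}[{\bf Proof of Theorem \ref{T1}}]
A minimizing sequence with $Q=1$ is bounded in $X^2$. By Rellich's theorem, a
subsequence converges weakly in $X^2$ and strongly in $L^p(\Omega)^2$. The limit
has $Q=1$ by H\"older's inequality, and it is a minimizer by weak lower
semicontinuity of norms. In particular $\lambda_p>0$.

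Let $(u,v)$ be any minimizer. If $z\in X$ and $z\ge|u|$, then
$Q(z,v)\ge Q(u,v)$ and $\Phi(z,v)\ge\Phi(u,v)$, so
\begin{equation}\label{super}
E_r(z)\ge E_r(u).
\end{equation}
By \eqref{defect} and \eqref{super},
$\iint\delta_{u,-u}\,d\mu_r=2E_r(u)-2E_r(|u|)\le0$. Hence $u$ and $-u$ are
ordered, and after a change of sign $u\ge0$. Now \eqref{super} and
Proposition~\ref{smp} give $u>0$ a.e.\ in $\Omega$. The same reasoning applies
to $v$.

Differentiating $\Phi(u+\tau\eta,v)$ and $\Phi(u,v+\tau\eta)$ at $\tau=0$ gives
\eqref{weak} with $\lambda=\lambda_p$. Dominated convergence justifies this even
when $\alpha=1$ or $\beta=1$, since $u,v\ne0$ a.e.\ in $\Omega$.

Conversely, let $(u,v)$ be an eigenpair with eigenvalue $\lambda$. Testing the
two equations with $u$ and $v$ respectively gives
\begin{equation}\label{split}
E_r(u)=\frac{2\alpha}p\lambda\,Q(u,v),\qquad
E_s(v)=\frac{2\beta}p\lambda\,Q(u,v).
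\end{equation}
So $Q(u,v)>0$, and the quotient in \eqref{min} equals $\lambda$. Thus
$\lambda\ge\lambda_p$, with equality only if $(u,v)$ is a minimizer.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
Changing the signs of components, we may assume that all four functions are
positive. Fix $k>0$ and let $(w,z)=k(u,v)$. Pointwise,
\[
(w\vee\tilde u)^\alpha(z\vee\tilde v)^\beta
+(w\wedge\tilde u)^\alpha(z\wedge\tilde v)^\beta
\ge w^\alpha z^\beta+\tilde u^\alpha\tilde v^\beta,
\]
since the left side minus the right side is either $0$ or
$|w^\alpha-\tilde u^\alpha|\,|z^\beta-\tilde v^\beta|$. As
$\Phi(w,z)=\Phi(\tilde u,\tilde v)=0$, identity \eqref{defect} gives
\[
0\le\Phi(w\vee\tilde u,z\vee\tilde v)+\Phi(w\wedge\tilde u,z\wedge\tilde v)
\le-\iint\delta_{w,\tilde u}\,d\mu_r-\iint\delta_{z,\tilde v}\,d\mu_s .
\]
By Lemma~\ref{lattice}, $ku$ and $\tilde u$ are ordered for every $k>0$, and so
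are $kv$ and $\tilde v$.

Ordered functions with equal integrals coincide. Hence $\tilde u=k_1u$ and
$\tilde v=k_2v$, where $k_1=\int\tilde u/\int u$ and $k_2=\int\tilde v/\int v$.
Finally, \eqref{split} shows that
$E_r(u)/E_s(v)=\alpha/\beta=E_r(\tilde u)/E_s(\tilde v)$, so $k_1=k_2$.
\end{proof}

\section{Existence and geometric characterization of the $\infty$-eigenvalue}

\begin{proof}[{\bf Proof of Theorem \ref{T3}}]
Put $d(x)=\operatorname{dist}(x,\R^N\setminus\Omega)$, $m_t=\min\{R,R^t\}$ and
\[
\Lambda=m_r^{-\Gamma}m_s^{-(1-\Gamma)}
=\max\{R^{-1},R^{-\Gamma r-(1-\Gamma)s}\}.
\]
Comparing a point of $\Omega$ with a nearest boundary point, we find
\begin{equation}\label{point}
\|w\|_\infty\le m_t\max\{\|\nabla w\|_\infty,|w|_t\}
\qquad\text{for }w\in W_0^{1,\infty}(\Omega).
\end{equation}
Applying this to both components gives $\J_\infty\ge\Lambda$.

The function $w_t=m_td/R$ has $|\nabla w_t|\le1$. Estimate \eqref{frac} applies
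to it with $\rho=R$ and $K=(2|\Omega|)^{1/p}m_t/R$, and
$(K\rho^{1-t})^p\le2|\Omega|$. So $E_t(w_t)$ is bounded independently of $p$.
Using $(w_r,w_s)$ in \eqref{min}, we obtain
\[
\lambda_n^{1/p_n}\le
\frac{C^{1/p_n}}{m_r^{\alpha_n/p_n}m_s^{\beta_n/p_n}\|d/R\|_{p_n}}
\longrightarrow\Lambda .
\]

Take any subsequence along which $\lambda_n^{1/p_n}$ converges, say to
$\ell\le\Lambda$. Since $E_r(u_n)+E_s(v_n)=2\lambda_n$, H\"older's inequality
gives
\[
\limsup_{n\to\infty}\|\nabla u_n\|_q\le|\Omega|^{1/q}\ell
\qquad\text{for every }q\in(N,\infty),
\]
and likewise for $v_n$. By Morrey's inequality and the Arzel\`a--Ascoli theorem,
a further subsequence converges uniformly on $\R^N$ to a pair
$(u_\infty,v_\infty)$ vanishing outside $\Omega$. Weak lower semicontinuity,
followed by $q\to\infty$, shows that both limits are $\ell$-Lipschitz.

Lemma~\ref{norms}(a), applied to $Du_n/|x-y|^r$ with the measure
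$|x-y|^{-N}dx\,dy$, gives $|u_\infty|_r\le\liminf[u_n]_{r,p_n}\le\ell$. In the
same way $|v_\infty|_s\le\ell$. The functions
$u_n^{\alpha_n/p_n}v_n^{\beta_n/p_n}$ have norm one in $L^{p_n}(\Omega)$, and
they converge uniformly to $u_\infty^\Gamma v_\infty^{1-\Gamma}$ because
$0<\Gamma<1$. By Lemma~\ref{norms}(b),
$\|u_\infty^\Gamma v_\infty^{1-\Gamma}\|_\infty=1$. Therefore
\[
\Lambda\le\J_\infty(u_\infty,v_\infty)\le\ell\le\Lambda .
\]
So $\Lambda$ is the only limit point of $\lambda_n^{1/p_n}$, and
$(u_\infty,v_\infty)$ minimizes $\J_\infty$.
\end{proof}

\section{The limiting system in the viscosity sense}

Write $L_n=-\Delta_{p_n}+(-\Delta)^t_{p_n}$. For a test function $\phi$ at
$x_0$ we have $|D\phi|\le C\min\{|x-y|,1\}$. Once $p_n(1-t)>1$, the integral
defining $(-\Delta)_{p_n}^t\phi(x)$ thus converges absolutely, with a bound
independent of $x$. The next lemma says that $F_t$ records the sign of the
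equation for large $n$.

\begin{lemma}\label{sign}
Let $\phi$ be a test function at $x_0$ with $F_t[\phi](x_0)\ne0$. Suppose that
$x_n\to x_0$, $\gamma_n\ge0$ and $\gamma_n^{1/p_n}\to f(x_0)$. Then, for large
$n$, the number $S_n=L_n\phi(x_n)-\gamma_n$ is nonzero and has the sign of
$F_t[\phi](x_0)$.
\end{lemma}

\begin{proof}
At the point $x_0$, set
\[
a=\LL_t^+\phi,\qquad c=\max\{-\LL_t^-\phi,f\},\qquad g=|\nabla\phi|,\qquad
h=-\Delta_\infty\phi,
\]
so that
\[
G_1^t=a-\max\{c,g\},\qquad G_2^t=\min\{h,\ g-\max\{a,c\}\}.
\]

For $\xi\ne0$ let $k_n(\xi)=(\phi(x_n)-\phi(x_n+\xi))/|\xi|^t$, and define $k$
in the same way with $x_0$ in place of $x_n$. Then
\[
|k_n-k|\le C|\xi|^{-t}\min\{|\xi|,|x_n-x_0|\}\le C|x_n-x_0|^{1-t}.
\]
Moreover $|k_n|\le C|\xi|^{-t}\min\{|\xi|,1\}$, and this bound lies in
$L^{1/(1-t)}(\nu)$ for $d\nu=|\xi|^{-N-t}d\xi$. With
$k_n^\pm=\max\{\pm k_n,0\}$, we have $S_n=T_n+A_n-C_n$, where
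\begin{gather*}
A_n=2\int(k_n^+)^{p_n-1}d\nu,\qquad C_n=2\int(k_n^-)^{p_n-1}d\nu+\gamma_n,\\
T_n=-\Delta_{p_n}\phi(x_n)=(p_n-2)|\nabla\phi(x_n)|^{p_n-4}\,(h+o(1)).
\end{gather*}
Since $k$ is continuous and vanishes at infinity,
$\|k^\pm\|_\infty=\pm\LL_t^\pm\phi(x_0)$. Using Lemma~\ref{norms}(b) for the
two integrals, we get
\[
A_n^{1/p_n}\to a,\qquad C_n^{1/p_n}\to c,\qquad \limsup|T_n|^{1/p_n}\le g .
\]
If $h\ne0$, then $|T_n|^{1/p_n}\to g>0$ and $T_n$ eventually has the sign of
$h$. It remains to compare these exponential rates for large $n$.
\begin{itemize}
\item If $G_1^t>0$, then $a>\max\{c,g\}$. So $A_n$ dominates and $S_n>0$.
\item If $G_2^t>0$, then $h>0$ and $g>\max\{a,c\}$. So $T_n$ is positive and
dominates, and $S_n>0$.
\item If $G_1^t,G_2^t<0$ and $c>g$, then also $c>a$. So $C_n$ dominates and
$S_n<0$.
\item If $G_1^t,G_2^t<0$ and $c\le g$, then $a<g$, and hence $h<0$. So
$S_n\le T_n+A_n<0$.\qedhere
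\end{itemize}
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T4}}]
Work along the convergent subsequence, and let $(w_n,w,t)$ be either
$(u_n,u_\infty,r)$ or $(v_n,v_\infty,s)$. Then $L_nw_n=f_n$ weakly, where
$f_n\ge0$ is the corresponding right side of \eqref{sys}. In both cases
$f_n^{1/p_n}\to f$ uniformly, by \eqref{seq} and Theorem~\ref{T3}.

Let $\sigma\in\{1,-1\}$, and let $\phi$ be a test function at $x_0$ with
$\phi(x_0)=w(x_0)$ and $\sigma(w-\phi)\le0$. We must show that
$\sigma F_t[\phi](x_0)\le0$. Put $\zeta(x)=\min\{|x-x_0|^2,1\}$. Since
$F_t[\phi+\sigma\eps\zeta](x_0)\to F_t[\phi](x_0)$ as $\eps\to0$, we may assume
that $\sigma(w-\phi)\le-\eps\zeta$ for some $\eps>0$. Define
\[
\kappa_n=\|w_n-w\|_\infty+\frac1n,\qquad
\eta_n=\big(\sigma(w_n-\phi)+\kappa_n\big)^+ .
\]
Then $\eta_n(x_0)>0$, and $\eta_n$ vanishes wherever $\eps\zeta\ge2\kappa_n$.
So the supports shrink to $x_0$. For large $n$, the function $\eta_n$ is
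continuous, belongs to $W_0^{1,p_n}(\Omega)$, and is supported in a ball where
$\phi$ is $C^2$.

Now $\sigma\eta_n$ is a nondecreasing Lipschitz function of $w_n-\phi$. By
monotonicity of $\xi\mapsto|\xi|^{p_n-2}\xi$, both integrands in
$\E_t(w_n,\sigma\eta_n)-\E_t(\phi,\sigma\eta_n)$ are nonnegative. Hence
\[
\int_\Omega\sigma\eta_n\,L_n\phi=\E_t(\phi,\sigma\eta_n)
\le\E_t(w_n,\sigma\eta_n)=\int_\Omega\sigma\eta_n\,f_n .
\]
The first equality is integration by parts for the local term, and symmetry and
Fubini's theorem for the nonlocal one. It follows that some
$x_n\in\operatorname{supp}\eta_n$ satisfies
$\sigma\big(L_n\phi(x_n)-f_n(x_n)\big)\le0$. Since $x_n\to x_0$,
Lemma~\ref{sign} with $\gamma_n=f_n(x_n)$ rules out
$\sigma F_t[\phi](x_0)>0$.
\end{proof}

\begin{remark}[{\bf Local contact}]\label{contact}
Definition~\ref{visc} requires global contact, as in \cite{LL,DR}. Local contact
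is covered as well, provided the nonlocal terms are evaluated on the solution
$w$. Indeed, let a $C^2$ function $\phi$ touch $w$ locally at $x_0$. Take a
smooth cutoff $0\le\chi_\rho\le1$ supported in $B_\rho(x_0)$ and equal to $1$
near $x_0$. For small $\rho$, the test function $\phi_\rho=w+\chi_\rho(\phi-w)$
touches $w$ globally, and
$|\LL_t^\pm\phi_\rho(x_0)-\LL_t^\pm w(x_0)|\le C\rho^{1-t}$. Now let
$\rho\to0$.

The wording of \cite[Definition 2.4]{BSM} asks only for local contact, yet
evaluates $\LL_t^\pm$ on $\phi$. Taken literally, that condition fails for
$(u_\infty,v_\infty)$. To see this, pick $x_0$ with
$u_\infty^\Gamma v_\infty^{1-\Gamma}(x_0)=1$. By \eqref{point},
$u_\infty\le\Lambda m_r$ and $v_\infty\le\Lambda m_s$, and both bounds must be
attained at $x_0$. So each component is strictly touched from above, locally, by
a function in $C_c^\infty(\Omega)$ equal to a constant plus $|x-x_0|^2$ near
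$x_0$. Subtract from the first function a large bump supported away from $x_0$.
This makes $\LL_r^+\phi(x_0)$ arbitrarily large without decreasing
$\LL_r^-\phi(x_0)$, and so $G_1^r[\phi](x_0)>0$.
\end{remark}

\end{document}
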